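\documentclass[letterpaper,11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newcommand{\F}{\mathcal F}
\newcommand{\D}{\mathcal D}
\newcommand{\W}{\mathcal W}
\newcommand{\OPT}{\mathrm{OPT}}

\title{\bf LP-based Approximations for Multi-Period\\ Facility Location with Hard Capacities}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In multi-period capacitated facility location, one decides which facilities to build and when they operate, and serves the clients of every period within hard capacities. Constant approximations are known for one period and for unbounded capacities. For the combined problem we know of no earlier guarantee better than logarithmic.

We give a randomized $O(1+\log\kappa)$-approximation for any number of periods, where $\kappa$ is the number of capacity scales. This is a constant for uniform capacities, and $O(\log\log n)$ in general, where $n$ is the largest number of clients in a period. We also give an $O(K)$-approximation for a class of instances that includes $K$-stage stochastic capacity acquisition. No capacity is violated.

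Both bounds are tight, up to constant factors, for the relaxation that imposes the exact integer hull in every period.
\end{abstract}

\section{Introduction}

We study the multi-period facility location problem with hard capacities (MCFL). The input has a set $\F$ of facilities and periods $1,\dots,T$. Period $t$ has a set $\D_t$ of clients and a weight $w_t\ge0$. Facilities and clients lie in a metric $c$, in which distance zero is allowed. Facility $i$ has an integer capacity $u_i\ge1$ and a nested family $\W_i$ of \emph{windows}. A window is an interval of periods, and $W\in\W_i$ has a cost $o_i(W)\ge0$. We buy at most one window for each facility, which is then open during that window. In every period we assign each client to an open facility, with at most $u_i$ clients at $i$. We minimize the cost of the windows plus the sum over $t$ of $w_t$ times the total assignment distance in period $t$.

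Windows of the form $[s,T]$ model the choice of an opening date, and windows $[1,s]$ the choice of a closing date. Such dynamic location models have been studied for decades in operations research; see Van Roy and Erlenkotter~\cite{VE} and Shulman~\cite{Shulman}. A facility with a single window is a unit of capacity with a given lifetime, such as a lease that can be bought once. This differs from the model of~\cite{EMS}, where the metric evolves and clients pay for switching.

For $T=1$ we have the capacitated facility location problem (CFL). P\'al, Tardos and Wexler~\cite{PTW} obtained a constant ratio by local search, and Bansal, Garg and Gupta~\cite{BGG} reached $5$. An, Singh and Svensson~\cite{ASS} found a multi-commodity flow relaxation with constant integrality gap, and Kao~\cite{Kao} improved its rounding to $9.093$. Recently, Dabas~\cite{Dabas} obtained a constant ratio with outliers.

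For many periods, constant ratios are known when the capacities or the distances are removed. Without capacities, MCFL is a form of the facility leasing problem of Anthony and Gupta~\cite{AG}, for which Nagarajan and Williamson~\cite{NW} gave a $3$-approximation. With zero distances and single windows, it is the unsplittable flow cover problem on a path, for which a $4$-approximation goes back to Bar-Noy et al.~\cite{BarNoy}.

With time, distances and capacities all present, one can solve the periods separately and lose a factor $O(T)$, or use the greedy method for submodular cover~\cite{Wolsey,BKP} and lose a logarithmic factor. We are not aware of a better bound, even for uniform capacities. The natural question is whether the constant ratios above survive in the combined problem.

\subsection{Our Contribution}

Let $n=\max_t|\D_t|$. We may assume that $u_i\le n$. The \emph{class} of facility $i$ is $\lfloor\log_2u_i\rfloor$, and $\kappa\le1+\log_2n$ is the number of classes that occur. Our algorithms are randomized. They run in polynomial time and always return a feasible solution when one exists. The ratios bound the expected cost.

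\begin{theorem}\label{thm:main}
There is an $O(1+\log\kappa)$-approximation for MCFL. In particular, the ratio is $O(\log\log n)$, and it is $O(1)$ for uniform capacities.
\end{theorem}

The bound depends on neither $T$ nor $|\F|$. For the second result, say that an instance has \emph{depth $K$} if every facility has one window and every period lies in at most $K$ distinct windows. Many facilities may share a window.

\begin{theorem}\label{thm:depth}
There is an $O(K)$-approximation for instances of depth $K$, with arbitrary capacities.
\end{theorem}

For example, take an explicit scenario tree with $K$ levels and clients at its leaves. Each node offers its own facilities, at arbitrary costs, for use in the scenarios below it. List the leaves from left to right as periods, and weight all costs by the corresponding probabilities. The result is an instance of depth $K$. So this form of stochastic capacity acquisition has a constant approximation for every fixed number of stages.

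Both theorems hold against the relaxation LP-(P), defined below, which imposes every inequality that is valid for a single period. Against this relaxation they are best possible.

\begin{theorem}\label{thm:gap}
For every $K\ge2$ there is an instance of depth $K$ on the real line, with $\kappa=2^K$ and $\log\log n=\Theta(K)$, on which LP-(P) has integrality gap at least $K/9$.
\end{theorem}

Thus the question above has a positive answer for uniform capacities and for bounded depth. In general, the worst-case gap of LP-(P) is $\Theta(\log\log n)$. Theorem~\ref{thm:gap} is not a hardness result, and we leave open whether other methods give a constant ratio for arbitrary capacities and depth.

Some restriction on the windows is needed. Suppose that a facility could buy several non-nested windows without its capacity adding up. Given a set cover instance, make a period for each element and a facility of capacity one for each set. Offer this facility $[1,T]$ at cost one, and each period outside its set for free. Let all distances be zero, and give each period one more client than it has free facilities. This is exactly the set cover instance.

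\paragraph{Overview of Algorithms and Techniques.}
In each period we first remove the facilities with large fractional values. We use the partial assignments and the flow relaxation of An et al.~\cite{ASS}, together with Kao's observation~\cite{Kao} that flow into the large facilities that are not tight can be scaled up. What remains is a light load on the small facilities.

The difficulty is to round the small facilities once for all periods. Clustering around clients gives different clusters in different periods, and a union bound over the periods costs $\log T$. Instead we use quasi-uniform sampling~\cite{Var,CGKS,BPmulti}. Our tests use the fact that an interval can be covered by one interval reaching to its left end and another reaching to its right end. Only $\kappa$ tests per facility and weight scale are needed, in any metric. Treating capacities as priorities follows~\cite{CGK}, and Bansal and Pruhs~\cite{BP} obtained a doubly logarithmic ratio for scheduling by a related route.

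The sampling guarantees that every heavy ball has many open facilities in a ball three times as large. This does not suffice under hard capacities, since many balls may count the same facilities. Our second ingredient resolves this. Load climbs a forest of growing bundles until it finds enough sampled facilities. It falls back on the guarantee for balls only at a radius where the fractional weight stops growing quickly. The resulting assignment is always feasible and has small expected cost.

\paragraph{Organization of this paper.}
The remainder of this section sets up the relaxation. Sections~\ref{sec:alg} and~\ref{sec:algK} describe the two algorithms. Theorems~\ref{thm:main}, \ref{thm:depth} and~\ref{thm:gap} are proved in Sections~\ref{sec:pf1}, \ref{sec:pf2} and~\ref{sec:pf3}.

\subsection{Preliminaries}

We assume that the instance is feasible, that larger windows of a facility are no cheaper, and that all costs are scaled to integers. We set $o_i(\emptyset)=0$. We write $B(v,R)$ for a closed ball and $z(X)$ for $\sum_{e\in X}z_e$. We use the following Chernoff bound: a sum of independent $0/1$ variables with mean at least $\mu$ is below $\mu/2$ with probability at most $\exp(-\mu/8)$.

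\paragraph{The relaxation.}
The variables are $y_{i,W}\ge0$ for the windows and $x^t_{ij}\ge0$ for the assignments. Let $Y_{i,t}=\sum_{W\in\W_i:\,t\in W}y_{i,W}$. The basic constraints are
\begin{equation}\tag*{LP-(B)}
\sum_{W\in\W_i}y_{i,W}\le1,\qquad \sum_{i\in\F}x^t_{ij}=1,\qquad \sum_{j\in\D_t}x^t_{ij}\le u_iY_{i,t}.
\end{equation}
The objective is $o(y)+\sum_tw_tC_t$, where $o(y)=\sum_{i,W}o_i(W)y_{i,W}$ and $C_t=\sum_{i,j}c_{ij}x^t_{ij}$. The relaxation LP-(P) also requires, for every $t$, that $(x^t,Y_{\cdot,t})$ be a convex combination of integral CFL solutions on $\F$ and $\D_t$. Our algorithms do not need to solve it.

\paragraph{Bundles.}
The next lemma uses the standard clustering of~\cite{CGTS}.

\begin{lemma}\label{lem:bundle}
Let $E$ be a finite set of points with weights $z_e\in(0,1]$, and let $1\le M\le z(E)$. Let $\rho(e)$ be the least $R$ with $z(B(e,R))\ge M$. In polynomial time we can find disjoint \emph{bundles} in $E$, each of weight at least $M$, and a map $\beta$ from $E$ to the bundles such that
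\begin{itemize}
\item the points mapped to any one bundle have total weight at most $4M$, and
\item every member of $\beta(e)$ is within distance $5\rho(e)$ of $e$.
\end{itemize}
\end{lemma}

\begin{proof}
Note that $\rho$ is $1$-Lipschitz. Scan $E$ by nondecreasing $\rho$, and make $e$ a center if no earlier center is within $2\rho(e)$. Put each point in the cell of a nearest center. Distinct centers $v,v'$ are more than $2\max\{\rho(v),\rho(v')\}$ apart, so the cell of $v$ contains $B(v,\rho(v))$.

Sort each cell by distance from its center $v$. Repeatedly cut off a shortest prefix of weight at least $M$ as a bundle. Each bundle weighs less than $2M$, the remainder weighs less than $M$, and the first bundle lies in $B(v,\rho(v))$. Map the first bundle to itself. Map each later bundle, and the remainder, to the preceding bundle. This gives the weight bound.

For $e$ in the cell we have $c(e,v)\le2\rho(e)$, and so $\rho(v)\le3\rho(e)$. Every member of $\beta(e)$ is within $\max\{\rho(v),c(e,v)\}$ of $v$, which gives the distance bound.
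\end{proof}

\section{LP-based Approximation for MCFL}\label{sec:alg}

Set
\[M_0=64\,(10+\lceil\log_2\kappa\rceil),\qquad \alpha=8M_0.\]

\paragraph{The Outer Framework.}
We use the round-or-cut method of~\cite{CFLP,ASS}. Its oracle is given by the following theorem.

\begin{theorem}\label{thm:oracle}
There is a deterministic polynomial-time procedure that, given $(x,y)$ satisfying LP-(B), either separates it from LP-(P) by a hyperplane or accepts it. An accepted point can be rounded in polynomial time to a feasible solution of expected cost at most $O(\alpha)\,o(y)+O(1)\sum_tw_tC_t$.
\end{theorem}

For an integer $\gamma$, let $P_\gamma$ be the convex hull of the integral solutions of cost at most $\gamma$. Run the ellipsoid method on this $0/1$ polytope~\cite{GLS}. At each query, check LP-(B) and the cost bound, and then apply Theorem~\ref{thm:oracle}. Until a point is accepted, this is a valid separation oracle for $P_\gamma$. So in polynomial time we obtain an accepted point of cost at most $\gamma$, or learn that $P_\gamma$ is empty. Binary search gives an accepted point of cost at most $\OPT$, and Theorem~\ref{thm:main} follows. Every point of LP-(P) is accepted, so the same ratio bounds its integrality gap.

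\paragraph{Testing a Period.}
Fix $t$, and omit it from $x$, $Y$ and $\D$. Let $U=\{i:Y_i>1/\alpha\}$ be the set of \emph{large} facilities. Compute $h$ on $U\times\D$ maximizing $\sum_{i,j}h_{ij}$ subject to
\[\sum_ih_{ij}\le1,\qquad\sum_jh_{ij}\le u_i,\qquad0\le h_{ij}\le2x_{ij}.\]
Form a digraph with an arc $j\to i$ if $h_{ij}<2x_{ij}$ and an arc $i\to j$ if $h_{ij}>0$. Let $D^\circ$ and $U^\circ$ be the clients and facilities reachable from the clients with $\sum_ih_{ij}<1$, including those clients themselves. Since $h$ is maximum, the following hold.
\begin{enumerate}
\item[(H1)] Each $i\in U^\circ$ receives exactly $u_i$ from $h$, all of it from $D^\circ$.
\item[(H2)] Each $j\notin D^\circ$ is fully assigned by $h$ to $U\setminus U^\circ$.
\item[(H3)] $h_{ij}=2x_{ij}$ for all $i\in U\setminus U^\circ$ and $j\in D^\circ$.
\end{enumerate}
Let $g$ be the restriction of $h$ to $U^\circ\times D^\circ$, and let $r_j=1-\sum_ig_{ij}$ for $j\in D^\circ$. We test whether some $\xi\ge0$ on $(\F\setminus U^\circ)\times D^\circ$ satisfies
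\begin{align}
\sum_i\xi_{ij}&=r_j&&\forall j\in D^\circ,\label{r1}\\
\xi_{ij}&\le r_jY_i&&\forall i\notin U^\circ,\ j\in D^\circ,\label{r2}\\
\sum_j\xi_{ij}&\le\sum_{j\in D^\circ}x_{ij}&&\forall i\notin U^\circ,\label{r3}\\
\sum_{i,j}c_{ij}\xi_{ij}&\le\sum_{i,j}c_{ij}x_{ij}+\sum_{i,j}c_{ij}g_{ij}.\label{r4}
\end{align}
This is a compact consequence of the flow constraints of~\cite{ASS}. If the test fails in some period, we return a hyperplane by Lemma~\ref{lem:test}. Otherwise we accept.

\paragraph{Cutting the Windows into Pieces.}
For $\theta\in(0,1)$ let $V_i(\theta)=\{t:Y_{i,t}>\theta\}$. As $\W_i$ is nested, this set is empty or a window of $i$, and
\begin{equation}\label{eq:int}
\int_0^1o_i(V_i(\theta))\,d\theta=\sum_{W\in\W_i}o_i(W)\,y_{i,W}.
\end{equation}
For each $\theta=2^{-l}/\alpha$ with $l\ge1$, the set $V_i(\theta)\setminus V_i(2\theta)$ has at most two maximal intervals. Each of them becomes a \emph{piece} $e$, with \emph{weight} $z_e=2\alpha\theta\le1$ and \emph{price} $o_e=o_i(V_i(\theta))$. The piece has the location of $i$, and its class $p(e)$ is the class of $i$. It is \emph{active} in the periods of its interval.

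Let $E$ be the set of pieces; there are at most two for each window. In period $t$, a facility with $0<Y_{i,t}\le1/\alpha$ has exactly one active piece $e$, and $z_e\ge\alpha Y_{i,t}$. Other facilities have none.

\paragraph{Sampling the Pieces.}
The procedure \textsc{Sample} runs in rounds $r=0,\dots,r^*$, where $r^*\ge0$ is least with $2^{r^*}z_e\ge1$ for all $e$. Let $E_0=E$ and $z^r_e=\min\{1,2^rz_e\}$.

\begin{definition}
Let $e\in E_r$, let $p$ be a class, and let $M\in\{M_0,2M_0,4M_0,\dots\}$ with $M\le|E|$. A \emph{witness} for $(e,p,M)$ consists of a period $\tau$ in which $e$ is active and two sets $A^-,A^+\subseteq E_r$ such that
\begin{itemize}
\item all their pieces are active at $\tau$ and have class at least $p$,
\item pieces in $A^-$ start no later than $e$, and pieces in $A^+$ end no earlier than $e$, and
\item $z^r(A^-)\ge M/8$ and $z^r(A^+)\ge M/8$.
\end{itemize}
Its \emph{radius} is the largest distance from $e$ to a piece of $A^-\cup A^+$.
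\end{definition}

In round $r$, fix a witness of minimum radius for each triple that has one, by trying all periods and radii. Then put each $e\in E_r$ into a set $S_r$ independently with probability $z^r_e$. A triple \emph{fails} if it has a witness and $S_r$ contains fewer than $M/16$ pieces of $A^-$, or fewer than $M/16$ pieces of $A^+$. The set $E_{r+1}$ consists of the pieces $e$ for which some triple $(e,p,M)$ fails. The procedure returns $S=\bigcup_rS_r$.

We also draw independent sets $Z_0,\dots,Z_{|E|}$, where $Z_\ell$ contains each piece $e$ independently with probability $2^{-\ell}z_e$. A piece is \emph{selected} if it lies in $S$ or in some $Z_\ell$.

\paragraph{Final Output.}
For each facility $i$, buy the smallest window that contains $V_i(1/\alpha)$ and all selected pieces of $i$. Buy nothing if there is nothing to contain. In each period, compute a minimum-cost assignment to the open facilities.

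\section{$O(K)$-Approximation for Depth $K$}\label{sec:algK}

Set $M_0=640$ and $\alpha=8KM_0$. The framework, the tests, the pieces and the final output are as in Section~\ref{sec:alg}. Each facility now has at most one piece, whose interval is its window. Pieces with the same window form a \emph{group}, so at most $K$ groups are active in a period.

\paragraph{Selecting the Pieces.}
Do the following in each group.
\begin{enumerate}
\item For each class whose pieces have total weight at least one, apply Lemma~\ref{lem:bundle} to them with $M=1$. Select a cheapest piece of every bundle.
\item Run \textsc{Sample} on an auxiliary copy of the group, in which piece $e$ has the interval $\{0,\dots,p(e)\}$ and all pieces are regarded as one class. Select the pieces returned.
\end{enumerate}
In the second step, capacity plays the role of time.

\section{Proof of Theorem~\ref{thm:main}}\label{sec:pf1}

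It remains to prove Theorem~\ref{thm:oracle}. We justify the tests and analyze \textsc{Sample}. We then show how to move weight to the selected pieces, and use this to assign the clients. For the algorithm of Section~\ref{sec:alg}, regard all pieces as one group and set $K=1$. Thus $\alpha=8KM_0$ for both algorithms.

\subsection{The validity of the tests}

\begin{lemma}\label{lem:test}
If (\ref{r1})--(\ref{r4}) has no solution, a hyperplane separating $(x,y)$ from LP-(P) can be found in polynomial time.
\end{lemma}

\begin{proof}
Keep $D^\circ$, $U^\circ$ and $g$ fixed. The system is then linear in $(\xi,x,Y)$. By convexity and Farkas' lemma, it suffices to solve it when $(x,Y)$ is an arbitrary integral solution for the period. Let $\sigma(j)$ be the facility serving $j$ in that solution.

Start mass $r_j$ at each $j\in D^\circ$. Mass at a client $j$ moves to $i=\sigma(j)$ and stops there if $i\notin U^\circ$. Otherwise a fraction $g_{ij'}/u_i$ of it moves on to each $j'\in D^\circ$. These fractions sum to one by (H1).

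Let $P$ be the transition matrix on $D^\circ$. At most $u_i$ clients have $\sigma(j)=i$, so $r+\mathbf1P\le\mathbf1$ as row vectors. By induction, $\sum_{m=0}^NrP^m\le\mathbf1$ for all $N$. Hence all mass eventually stops, and at most one unit passes through each client. It follows that at most $g_{ij'}$ moves from $i$ to $j'$.

Let $\xi_{ij}$ be the mass that starts at $j$ and stops at $i$. Then (\ref{r1}) holds. Mass stops only at open facilities, which gives (\ref{r2}). The bound of one unit per client gives (\ref{r3}). The total distance travelled is at most the right side of (\ref{r4}), and the triangle inequality gives (\ref{r4}).
\end{proof}

\subsection{The guarantee of the sampling}

\begin{lemma}\label{lem:prob}
$\Pr[e\in S]\le2z_e$ for every piece $e$.
\end{lemma}

\begin{proof}
Condition on the rounds before $r$, and let $e\in E_r$. By the Chernoff bound, a triple $(e,p,M)$ fails with probability at most $2\exp(-M/64)$. The sum over $p$ and $M$ is at most $4\kappa\exp(-M_0/64)\le1/4$. So $\Pr[e\in E_r]\le4^{-r}$, and $\Pr[e\in S]\le\sum_r4^{-r}2^rz_e\le2z_e$.
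\end{proof}

Let $E_{t,p}$ be the set of pieces that are active at $t$ and have class at least $p$. The next lemma holds for every outcome of the sampling.

\begin{lemma}\label{lem:ball}
Let $X=E_{t,p}\cap B(v,R)$. If $z(X)\ge M_0$, then $|S\cap E_{t,p}\cap B(v,3R)|\ge z(X)/32$.
\end{lemma}

\begin{proof}
Let $M$ be the largest number of the form $2^lM_0$ with $M\le z(X)$. Suppose for a contradiction that
\begin{equation}\label{eq:few}
|S\cap E_{t,p}\cap B(v,3R)|<M/16.
\end{equation}
Let $X_r=X\cap E_r$. We show by induction that $z^r(X_r)\ge M$ for all $r\le r^*$. This holds for $r=0$.

Let $r<r^*$. Sort $X_r$ by increasing start, and let $A^-$ be the shortest prefix with $z^r(A^-)\ge M/8$. Define $A^+$ likewise by decreasing end. Each has $z^r$-weight less than $M/8+1$. For every $e\in X_r\setminus(A^-\cup A^+)$, the triple $(t,A^-,A^+)$ is a witness for $(e,p,M)$ of radius at most $2R$. So both sets of the witness $(\tau,\tilde A^-,\tilde A^+)$ that the algorithm fixed lie in $B(v,3R)$.

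If $t\le\tau$, every piece of $\tilde A^-$ is active at $t$, since it starts no later than $e$ and is active at $\tau$. If $t>\tau$, the same is true of $\tilde A^+$. By (\ref{eq:few}), the triple $(e,p,M)$ fails, and so $e\in E_{r+1}$.

Among these surviving pieces, those with $z^r_e>1/2$ enter $S_{r+1}$ with certainty. There are fewer than $M/16$ of them, by (\ref{eq:few}). The others double their weight. Hence
\[z^{r+1}(X_{r+1})\ge2\Big(M-2\Big(\frac M8+1\Big)-\frac M{16}\Big)=\frac{11M}8-4\ge M.\]
In round $r^*$ all weights are one. So $X_{r^*}$ is a subset of $S$ with at least $M$ pieces, contrary to (\ref{eq:few}).
\end{proof}

\subsection{Relocating the weight}

For a piece $e$ active at $t$, let $\rho_t(e)$ be the least $R$ such that the pieces of its group in $E_{t,p(e)}\cap B(e,R)$ have weight at least $M_0$. Set $\rho_t(e)=\infty$ if there is no such $R$.

\begin{definition}
A \emph{relocation} for period $t$ distributes the weight $z_e$ of each active piece $e$ with $\rho_t(e)<\infty$ among selected pieces of $E_{t,p(e)}$. Each selected piece must receive weight at most $80$ from each class. The \emph{displacement} of $e$ is the average distance that its weight travels.
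\end{definition}

\begin{lemma}\label{lem:reloc}
For every $t$, a relocation exists for every outcome of the algorithm of Section~\ref{sec:alg}. It can be chosen so that each $e$ has expected displacement at most $30\rho_t(e)$.
\end{lemma}

\begin{proof}
Treat each class $p$ separately. We may assume that $z(E_{t,p})\ge M_0$. All balls below are taken in $E_{t,p}$. We distribute the weight of all of $E_{t,p}$, and afterwards keep only the part that comes from class $p$. Put
\[s_\ell=2\ell(\ell+1),\qquad M_\ell=2^{s_\ell}M_0,\qquad\text{so that}\quad M_\ell=16^\ell M_{\ell-1}.\]
For each $\ell$ with $M_\ell\le z(E_{t,p})$, apply Lemma~\ref{lem:bundle} with $M=M_\ell$. Call the result \emph{tier $\ell$}, with radii $\rho^\ell$ and map $\beta_\ell$. Write $\rho=\rho^0$, and note that $\rho(e)=\rho_t(e)$ for pieces of class $p$.

\smallskip\noindent\emph{The forest.}
Let $\ell\ge1$. Assign each bundle $b$ of tier $\ell-1$ fractionally to tier $\ell$, by sending $z_f/z(b)$ to $\beta_\ell(f)$ for each $f\in b$. A bundle of tier $\ell$ receives at most $4M_\ell/M_{\ell-1}=4\cdot16^\ell$. By integrality of bipartite flows, we can give each $b$ one parent of the form $\beta_\ell(f)$ with $f\in b$, so that no parent has more than $4\cdot16^\ell$ children.

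Let $b_0(e)=\beta_0(e)$, and let $b_\ell(e)$ be the parent of $b_{\ell-1}(e)$. By induction, for each bundle $b$ of tier $\ell$,
\begin{equation}\label{eq:under}
z(\{e:b_\ell(e)=b\})\le4^{\ell+1}M_\ell.
\end{equation}
Let $\delta_\ell$ be the largest distance from $e$ to a member of $b_\ell(e)$. Then $\delta_0\le5\rho(e)$. Since $\rho^\ell$ is $1$-Lipschitz, $\delta_\ell\le\delta_{\ell-1}+5(\rho^\ell(e)+\delta_{\ell-1})$. As $\rho^\ell(e)$ is nondecreasing in $\ell$, we get
\begin{equation}\label{eq:delta}
\delta_\ell\le(6^{\ell+1}-1)\,\rho^\ell(e).
\end{equation}

\smallskip\noindent\emph{Bad bundles.}
Call a bundle of tier $\ell$ \emph{bad} if it has fewer than $2^{-\ell-1}M_\ell$ members in $Z_\ell$, or if at least two of its children are bad. We claim that this has probability at most $q_\ell=2^{-8(\ell+3)^2}$.

The first event has probability at most $\exp(-2^{-\ell}M_\ell/8)\le\exp(-80\cdot8^\ell)\le q_\ell/2$. Bundles in one tier are disjoint, and different tiers use independent samples. So the events that different children are bad are independent. For $\ell\ge1$, the second event therefore has probability at most
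\[(4\cdot16^\ell)^2q_{\ell-1}^2=2^{\,4+8\ell-16(\ell+2)^2}\le q_\ell/2,\]
where we used $8(\ell^2+2\ell-1)\ge8\ell+5$. This proves the claim.

\smallskip\noindent\emph{Climbing.}
Let $k(e)$ be the least $k\ge0$ with $z(B(e,6^{k+1}\rho(e)))\le2z(B(e,6^k\rho(e)))$, and let $R_e=6^{k(e)}\rho(e)$. If $s_\ell\le k(e)$, then $B(e,6^{s_\ell}\rho(e))$ has weight at least $M_\ell$. In that case tier $\ell$ exists, and
\begin{equation}\label{eq:rho}
\rho^\ell(e)\le6^{s_\ell}\rho(e).
\end{equation}
Among the $\ell$ with $s_\ell\le k(e)$, take the first for which $b_\ell(e)$ is not bad. Spread $z_e$ evenly over $b_\ell(e)\cap Z_\ell$. If there is no such $\ell$, call $e$ \emph{deferred}.

Tier $0$ puts at most $4M_0/(M_0/2)=8$ on a piece. For $\ell\ge1$, a bundle that is not bad receives weight only through its bad children, and it has at most one. By (\ref{eq:under}), it receives at most $4^\ell M_{\ell-1}=4^{-\ell}M_\ell$. So tier $\ell$ puts at most $2^{1-\ell}$ on a piece. All tiers together put at most $10$.

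\smallskip\noindent\emph{Deferred pieces.}
Give each piece of $S\cap E_{t,p}$ a separate allowance of $64$. Process the deferred pieces $e$ by nondecreasing $R_e$, and place $z_e$ on unused allowance in $B(e,3R_e)$. By Lemma~\ref{lem:ball} and the choice of $k(e)$, the total allowance in this ball is at least
\[2z(B(e,R_e))\ge z(B(e,6R_e)).\]
Every earlier piece that used any of it lies in $B(e,6R_e)$, and so does $e$. Hence $z_e$ always fits. In total, a selected piece receives at most $74$.

\smallskip\noindent\emph{Displacement.}
If $e$ stops in tier $0$, it travels at most $5\rho(e)$. Otherwise, let $\ell\ge1$ be the tier where it stops or, if it is deferred, the least $\ell$ with $s_\ell>k(e)$. By (\ref{eq:delta}), (\ref{eq:rho}) and the definition of $R_e$, it travels at most
\[6^{\ell+1+s_\ell}\rho(e)\le2^{6(\ell+1)^2}\rho(e).\]
This value of $\ell$ occurs only if $b_{\ell-1}(e)$ is bad, which has probability at most $2^{-8(\ell+2)^2}$. Summing over $\ell$, the expected displacement is at most $6\rho(e)$.
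\end{proof}

\subsection{The feasibility and the overall guarantee}

\begin{lemma}\label{lem:assign}
Suppose that period $t$ passes its test and that the conclusion of Lemma~\ref{lem:reloc} holds for $t$. Then $\D_t$ can always be assigned to the open facilities within their capacities, with expected total distance $O(C_t)$.
\end{lemma}

\begin{proof}
By integrality of minimum-cost flows, a fractional assignment suffices. All facilities of $U$ are open. Assign the clients outside $D^\circ$ by $h$, and assign the clients of $D^\circ$ partially by $g$. This costs at most $2C_t$. By (H2), only the demands $r_j$ of the clients $j\in D^\circ$ remain.

For $r_j>0$, let $\bar c_j=\sum_ic_{ij}\xi_{ij}/r_j$. By (\ref{r4}), $\sum_jr_j\bar c_j\le3C_t$. There are two cases.

\smallskip\noindent\emph{Case 1: $\xi$ sends at least $r_j/2$ from $j$ to $U\setminus U^\circ$.}
Scale this part up to $r_j$, at cost at most $2r_j\bar c_j$. By (\ref{r3}) and (H3), the total load on $i\in U\setminus U^\circ$ is at most
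\[\sum_{j\notin D^\circ}h_{ij}+2\sum_{j\in D^\circ}x_{ij}=\sum_jh_{ij}\le u_i.\]
The facilities of $U^\circ$ carry only $g$, so they also respect their capacities.

\smallskip\noindent\emph{Case 2: $\xi$ sends more than $r_j/2$ from $j$ to facilities outside $U$.}
By (\ref{r2}), each facility receiving this flow has an active piece, and we identify it with that piece. By Markov's inequality, at least $r_j/4$ of the flow goes to pieces within distance $4\bar c_j$. Some group receives at least $r_j/(4K)$ of it. Let $N_j$ be the set of active pieces of that group within distance $4\bar c_j$.

Let $p_j$ be the largest class such that the pieces of $N_j$ of class at least $p_j$ receive at least $r_j/(8K)$ from $j$. By (\ref{r2}), these pieces have weight at least $\alpha/(8K)=M_0$. Hence every $e\in N_j$ with $p(e)\le p_j$ has
\[\rho_t(e)\le8\bar c_j.\]
By the maximality of $p_j$, the pieces of $N_j$ of class at most $p_j$ also receive at least $r_j/(8K)$. Scale this latter flow up to $r_j$, by a factor of at most $8K$, and place it tentatively on those pieces.

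Consider a piece $e$ of facility $i$, of class $p$. By (\ref{r3}) and LP-(B), its total tentative load is at most
\[8Ku_iY_i\le\frac{16K\,2^p}\alpha\,z_e.\]
Move this load in the proportions in which the relocation moves $z_e$. A selected piece of class $p'$ receives at most
\[\sum_{p\le p'}80\cdot\frac{16K\,2^p}\alpha\le\frac{2560K}\alpha\,2^{p'}\le2^{p'},\]
since $\alpha\ge5120K$. This is within its capacity. Its facility is open, is not in $U$, and has no other active piece, so it carries nothing else.

The tentative loads do not depend on the random choices. So the expected cost of $r_j$ in Case 2 is at most $(4+30\cdot8)\,r_j\bar c_j$. Summing over $j$ proves the lemma.
\end{proof}

It remains to bound the cost of the windows. The window bought for $i$ costs at most $o_i(V_i(1/\alpha))$ plus the prices of the selected pieces of $i$. The function $o_i(V_i(\theta))$ is nonincreasing in $\theta$. So (\ref{eq:int}) gives $\sum_io_i(V_i(1/\alpha))\le\alpha\,o(y)$. Moreover, $\theta\,o_i(V_i(\theta))\le2\int_{\theta/2}^\theta o_i(V_i(\theta'))\,d\theta'$, and each $\theta$ yields at most two pieces of weight $2\alpha\theta$. Therefore
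\begin{equation}\label{eq:price}
\sum_{e\in E}z_eo_e\le8\alpha\,o(y).
\end{equation}
By Lemma~\ref{lem:prob}, a piece $e$ is selected with probability at most $2z_e+\sum_\ell2^{-\ell}z_e\le4z_e$. The windows thus have expected cost at most $33\alpha\,o(y)$.

The number of rounds of \textsc{Sample} is polynomial in the encoding length of $y$, and each round takes polynomial time. Together with Lemmas~\ref{lem:test}, \ref{lem:reloc} and~\ref{lem:assign}, this proves Theorem~\ref{thm:oracle}, and hence Theorem~\ref{thm:main}.

\section{Proof of Theorem~\ref{thm:depth}}\label{sec:pf2}

We prove Theorem~\ref{thm:oracle} for the algorithm of Section~\ref{sec:algK}, where $\alpha=O(K)$. Lemmas~\ref{lem:test} and~\ref{lem:assign} and inequality (\ref{eq:price}) apply unchanged. Lemmas~\ref{lem:prob} and~\ref{lem:ball} apply to each auxiliary copy, which has only one class.

The bundles of the first step are disjoint and have weight at least one. So their cheapest pieces have total price at most $\sum_ez_eo_e$. The second step adds at most twice this amount in expectation. The windows therefore have expected cost $O(\alpha)\,o(y)$, and the following lemma completes the proof.

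\begin{lemma}
For every $t$ and every outcome of the algorithm of Section~\ref{sec:algK}, there is a relocation in which each $e$ has displacement at most $30\rho_t(e)$.
\end{lemma}

\begin{proof}
Weight moves only within groups. Fix an active group and a class $p$, and let $e$ be a piece of this group and class with $\rho_t(e)<\infty$.

Suppose first that the pieces of the same group and class in $B(e,6\rho_t(e))$ have weight at least one. Send $z_e$ to the selected piece of the bundle $\beta(e)$. By Lemma~\ref{lem:bundle}, it travels at most $30\rho_t(e)$, and no piece receives more than $4$ in this way.

Otherwise, apply Lemma~\ref{lem:ball} to the auxiliary copy, with $p$ as the period and with the ball $B(e,\rho_t(e))$. It gives a selected piece of the group, of class at least $p$, within distance $3\rho_t(e)$. Send $z_e$ there. Among the pieces of class $p$ sent to one destination in this way, let $e^*$ maximize $\rho_t$. All of them lie in $B(e^*,6\rho_t(e^*))$, so their total weight is less than one.
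\end{proof}

\section{Proof of Theorem~\ref{thm:gap}}\label{sec:pf3}

We encode a covering problem for rectangles, using distance for one side of a rectangle and capacity for the opposite side. The family of rectangles is a binary version of the one of Pach and Tardos~\cite{PT}. We include a proof of the property that we need.

\subsection{The rectangles}

A \emph{point} is a pair $(a,b)\in\{0,1\}^K\times\{0,1\}^K$. A \emph{box} of level $k$ is a set of points obtained by fixing $a_{<k}$ and $b_{>k}$. It contains two \emph{rectangles}, obtained by also fixing $a_k=b_k=0$ or $a_k=b_k=1$. There are $K2^{K-1}$ boxes and $K2^K$ rectangles. A point is \emph{heavy} if it lies in at least $K/2$ rectangles, that is, if $a_k=b_k$ for at least $K/2$ indices.

\begin{lemma}\label{lem:rect}
Every family of rectangles covering all heavy points has more than $K2^{K-2}$ members.
\end{lemma}

\begin{proof}
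Take a family with at most $K2^{K-2}$ members, and mark the boxes of its rectangles. Let $\chi_k(a_{<k},b_{>k})$ be $1$ if the corresponding box is marked, and $0$ otherwise. Let $H$ be the set of points satisfying
\[a_k\oplus b_k=\chi_k(a_{<k},b_{>k})\qquad\text{for all }k.\]
Given $a_{\le k}$ and $b_{>k}$, equations $k,k-1,\dots,1$ determine $b_k,\dots,b_1$ in turn. Equations $k+1,\dots,K$ determine $a_{k+1},\dots,a_K$. So every box contains exactly two points of $H$, and $|H|=2^K$.

On average, a point of $H$ therefore lies in at most $K/2$ marked boxes. Take one that lies in at most $K/2$. It has $a_k=b_k$ exactly at the levels where its box is unmarked. So it is heavy and uncovered.
\end{proof}

\subsection{The instance and its gap}

Make one period for each heavy point, so that $T\le4^K$. Order the periods lexicographically by $(b_K,\dots,b_1)$. Let $\zeta(a)\in\{1,\dots,2^K\}$ be the lexicographic rank of $(a_1,\dots,a_K)$, and let $Q=K8^K$. The period $(a,b)$ has $Q^{\zeta(a)}$ clients at the origin and weight $1/(TQ^{2\zeta(a)})$.

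A rectangle of level $k$ fixes $b_{\ge k}$, which defines an interval $W$ of periods. It also fixes $a_{\le k}$, which defines an interval $[\lambda,\mu]$ of ranks. Make a facility for it at position $Q^\lambda$, with capacity $Q^\mu$ and the single window $W$ of cost one. The instance has depth $K$. It has $\kappa=2^K$ and $n=Q^{2^K}$, so $\log\log n=\Theta(K)$.

\paragraph{The fractional cost.}
Give every window the value $2/K$, at total cost $2^{K+1}$. In period $(a,b)$, choose uniformly one of the at least $K/2$ rectangles containing the point. Open its facility and assign all clients to it. This is feasible, since $\lambda\le\zeta(a)\le\mu$, and its weighted cost is at most $1/T$. Each facility is opened with probability at most $2/K$. By opening additional facilities at random, we can match the values $Y_{i,t}$ exactly. Hence LP-(P) has value at most $2^{K+1}+1$.

\paragraph{The integral cost.}
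Suppose that the rectangles bought miss a heavy point $(a,b)$, and let $\zeta=\zeta(a)$. Every facility open in that period has $\mu<\zeta$ or $\lambda>\zeta$. Those of the first kind have total capacity at most $K2^KQ^{\zeta-1}\le Q^\zeta/2$. So at least half of the clients travel at least $Q^{\zeta+1}$. Their weighted cost is at least $Q/(2T)\ge K2^{K-1}$.

If no heavy point is missed, the windows cost more than $K2^{K-2}$ by Lemma~\ref{lem:rect}. In both cases the cost is at least $K2^{K-2}$. The gap is therefore at least $K2^{K-2}/(2^{K+1}+1)\ge K/9$, which proves Theorem~\ref{thm:gap}.

\end{document}
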